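\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\MDA}{\mathsf{MinDisAgree}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Wait}{\mathtt{Wait}}
\newcommand{\Weight}{\mathtt{Weight}}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks
\begin{document}
\title{Tight Bounds for Correlation Clustering with Same-Cluster Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ailon, Bhattacharya, Jaiswal and Kumar showed that a few questions to an expert, each asking whether two points share an optimal cluster, overcome the $\mathsf{APX}$-hardness of $k$-means. They asked what such queries can do for correlation clustering. For a polynomial-time $(1+\eps)$-approximation with $k$ clusters, the known bounds on the number of queries are $O(k^{14}\log k\log n/\eps^6)$ and, conditionally, $\Omega(k/\poly\log k)$.

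We show that the answer is $\Theta(k/\eps^2)$, where $k$ is the number of optimal clusters. The algorithm does not need to know $k$. The lower bound assumes the Gap Exponential Time Hypothesis (Gap-ETH) and holds across the whole trade-off between $k$ and $\eps$. If the output must have at most $k$ clusters, $O(k\log k/\eps^2)$ queries suffice, and the expert's clustering need not be optimal.

These bounds also apply to algorithms that make no queries. The exponential factor in the running time of the Karpinski--Schudy approximation scheme drops from $2^{O(k^6/\eps^2)}$ to $2^{O(k/\eps^2)}$, or to $k^{O(k/\eps^2)}$ when the number of clusters is constrained, and $2^{\Omega(k/\eps^2)}$ is necessary under Gap-ETH. The case $k=2$ shows that the classical $2^{O(1/\eps^2)}$ running time for dense Max-Cut is optimal under Gap-ETH. Finally, we show that a faulty oracle with a large enough constant error rate cannot replace the expert.
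\end{abstract}

\section{Introduction}
Many clustering objectives are hard to approximate. In applications, however, there is often someone who can look at two items and say whether they belong together. Ashtiani, Kushagra and Ben-David~\cite{AKB} formalised this as the Semi-Supervised Active Clustering (SSAC) framework. An oracle holds a fixed \emph{target} clustering, and the algorithm may adaptively ask \emph{same-cluster queries}:
\begin{quote}
\emph{does the target put $u$ and $v$ together?}
\end{quote}
The target is an optimal solution unless we say otherwise. Ailon, Bhattacharya, Jaiswal and Kumar~\cite{ABJK} proved that $\poly(k/\eps)$ queries give a $(1+\eps)$-approximation for $k$-means in time polynomial in all parameters. They ended by asking whether the framework helps with other hard problems, and singled out the following one.

\begin{definition}[Correlation clustering~\cite{BBC}]
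Let $G=(V,E)$ be a graph on $n$ vertices. For a partition $\C$ of $V$, let $\Phi(\C)$ be the number of ordered pairs of distinct vertices that are adjacent but separated by $\C$, or non-adjacent but together in $\C$. The problem $\MDA$ asks to minimise $\Phi$ over all partitions, and $\MDA[k]$ asks to minimise it over partitions with at most $k$ parts. The optimal values are denoted $\Delta(G)$ and $\Delta_k(G)$.
\end{definition}

$\MDA$ is $\mathsf{APX}$-hard~\cite{CGW}, and a long line of work has brought its approximation ratio down to $1.387$~\cite{GS}. For $\MDA[k]$, Giotis and Guruswami~\cite{GG} gave a $(1+\eps)$-approximation in time $n^{O(9^k/\eps^2)}$, which Karpinski and Schudy~\cite{KS} improved to $n^22^{O(k^6/\eps^2)}$. With queries, Ailon, Bhattacharya and Jaiswal obtained the following.

\begin{theorem}[\cite{ABJ}]
$\MDA[k]$ has a $(1+\eps)$-approximation algorithm that runs in time $\poly(n,k,1/\eps)$ and makes $O(k^{14}\log k\log n/\eps^6)$ queries. Under the Exponential Time Hypothesis (ETH), for some constant $\eps>0$, every polynomial-time $(1+\eps)$-approximation makes $\Omega(k/\poly\log k)$ queries.
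\end{theorem}

The upper bound grows with $n$, and it exceeds the trivial bound $nk$ once $k\ge n^{1/13}$. The lower bound does not depend on $\eps$. So the basic question has remained open:
\begin{quote}
\emph{What is the number of same-cluster queries that an efficient $(1+\eps)$-approximation for correlation clustering needs?}
\end{quote}
We determine it up to a constant factor. Throughout, $0<\eps\le1/2$.

\begin{theorem}[Main result: query algorithm]\label{thm:main}
Suppose the target is an optimal solution of $\MDA$ and has $k$ clusters. There is an algorithm, given only $G$ and $\eps$, that with probability at least $0.99$ stops in time $\poly(n,1/\eps)$, makes $O(k/\eps^2)$ queries, and outputs $\C$ with $\Phi(\C)\le(1+\eps)\Delta(G)$.
\end{theorem}

For an extra factor $\log k$, we can enforce a bound on the number of clusters and compete with any expert.

\begin{theorem}[Main result: at most $k$ clusters]\label{thm:k}
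Let $2\le k\le n$, and let the target $\T$ be any partition with at most $k$ parts. There is an algorithm, given $G$, $k$ and $\eps$, that outputs a partition $\C$ with at most $k$ parts and $\E[\Phi(\C)]\le(1+\eps)\Phi(\T)$. In expectation it runs in time $\poly(n,1/\eps)$ and makes $O(k\log k/\eps^2)$ queries.
\end{theorem}

The lower bound uses the randomised Gap-ETH, stated in Section~\ref{sec:lower}. In the next two statements, an instance of $\MDA$ comes with an upper bound $k$ on the number of clusters of its optimal solutions.

\begin{theorem}[Main result: query lower bound]\label{thm:lower}
Under Gap-ETH there are constants $c,\eps_0>0$ for which the following holds. No algorithm for $\MDA$ or $\MDA[k]$ finds a $(1+\eps)$-approximation with probability at least $1/2$ while using, in expectation, at most $ck/\eps^2$ queries and $2^{ck/\eps^2}\poly(n)$ time. This remains true if $k$ is fixed to any integer at least $2$, or if instead $\eps$ is fixed to any constant at most $\eps_0$.
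\end{theorem}

The reduction also covers every intermediate relation between $k$ and $\eps$ (Lemma~\ref{lem:reduction}). An algorithm with $Q$ queries can be run without an oracle, by trying all $2^Q$ answer sequences under a time limit and keeping the best output. With Markov's inequality, this gives the first two parts of the next corollary. The third is proved in Section~\ref{sec:lower}.

\begin{corollary}[Algorithms without queries]\label{cor:time}
\begin{enumerate}
\item $\MDA$ has a randomised $(1+\eps)$-approximation with running time $2^{O(k/\eps^2)}\poly(n)$, and $\MDA[k]$ has one with running time $k^{O(k/\eps^2)}\poly(n)$.
\item Under Gap-ETH, neither problem has one with running time $2^{o(k/\eps^2)}\poly(n)$.
\item Under Gap-ETH, the maximum cut of an $n$-vertex graph cannot be estimated to within $\eps n^2$ in time $2^{o(1/\eps^2)}\poly(n)$.
\end{enumerate}
\end{corollary}

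Part~3 matches the $2^{O(1/\eps^2)}$ algorithm of Mathieu and Schudy~\cite{MS}, and explains a barrier pointed out in~\cite{KS}.\footnote{In particular, the faster running time announced in the preprint~\cite{GMRS} would refute Gap-ETH.}

\paragraph{Faulty query setting}
Ailon et al.~\cite{ABJK} also study $k$-means with a \emph{faulty} oracle, which errs independently on each pair and gives the same answer when a pair is repeated. They allow any constant error rate below $1/2$. For correlation clustering with $k$ part of the input, no efficient algorithm tolerates all such rates.

\begin{theorem}\label{thm:faulty}
Under Gap-ETH there is $c'>0$ such that the following holds for each constant $\eps\le\eps_0$. With a faulty oracle of error rate $1/2-c'\eps^2$, no polynomial-time algorithm finds a $(1+\eps)$-approximation for $\MDA$ or $\MDA[k]$ with probability at least $1/2$, however many queries it makes.
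\end{theorem}

\paragraph{Other related work}
Saha and Subramanian~\cite{SS} solve $\MDA$ exactly with $O(\Delta(G))$ queries. That bound is incomparable with ours, and can be of order $n^2$ even for $k=2$. Fomin et al.~\cite{FKPPV} prove ETH-tight bounds for exact algorithms in terms of $k$ and the optimal cost. Bressan et al.~\cite{BCPV} and Garg et al.~\cite{GHP} count queries to the input graph, which is free to read in our model. Fotakis et al.~\cite{FLP} and Jain et al.~\cite{JKR} prove lower bounds for Max-Cut at constant accuracy in terms of the average degree. For $k$-means, Gamlath et al.~\cite{GHS} give further query algorithms. The joint dependence of its running time on $k$ and $\eps$ was recently studied by Cohen-Addad et al.~\cite{CKSS} and by Karthik and Minzer~\cite{KM}.

\paragraph{Our Techniques}
As in the schemes of Arora, Karger and Karpinski~\cite{AKK}, we estimate from a labelled sample how many neighbours each vertex has in each cluster, and then solve a convex program. As in~\cite{KS}, we first settle the easy vertices, so that an additive error on the rest becomes a multiplicative one. For this we use near-cliques called \emph{atoms}, an idea from the preclustering literature~\cite{AW,CLLN}.

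The obstacle is that finding the cluster of one vertex can cost $k$ queries, while we can afford only about $1/\eps^2$ queries per cluster. We therefore sample \emph{edges}. A vertex with $d$ neighbours, $f$ of them in its own cluster, is then found at a rate proportional to $f$. It reaches a canonical neighbour in its cluster after about $d/f$ queries, and the two factors $f$ cancel. Linking the canonical neighbours gives a refinement of the target into \emph{pieces}. The sampling lemma of Karger, Klein and Tarjan~\cite{KKT} shows that this refinement cuts few additional edges.

We avoid union bounds by using estimates that are deliberately too low. The version in Section~\ref{sec:k} resembles implicit exploration in bandit learning~\cite{Neu}. When only $k$ clusters are allowed, the pieces must be put back together. We show that this packing problem can always be handled either by bin packing~\cite{HR} or by few further queries.

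For the lower bound we spread a formula over the clusters, about $m=1/\eps^2$ clauses to each. A cluster costs about $m^2$, so charging one unit per violated clause would give a relative gap of only $1/m$. We add vertices with random neighbourhoods whose \emph{variance} detects violations. Together they charge about $\sqrt m$ per violated clause, and the relative gap becomes $1/\sqrt m=\eps$. This is a $\pm1$ version of the random embedding of $\ell_2$ into $\ell_1$~\cite{FLM}, which Regev and Rosen~\cite{RR} used in hardness reductions for lattice problems.

\section{Basic Tools within the SSAC Framework}\label{sec:tools}
Let $N(v)$ be the neighbourhood of $v$, \emph{including $v$}, and let $d(v)=|N(v)|$. Let $A$ be the adjacency matrix with ones on the diagonal. An \emph{arc} is an ordered pair $(u,v)$ with $A_{uv}=1$, and $D$ is the number of arcs. Then
\begin{equation}\label{eq:cost}
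\Phi(\C)=D+\sum_{C\in\C}|C|^2-2\sum_{C\in\C}\mathbf 1_C^{\top}A\mathbf 1_C .
\end{equation}
We write $z_+=\max(z,0)$, and $a(X)=\sum_{u\in X}a_u$ for a vector $a$. It suffices to prove ratios of the form $1+O(\eps)$. We ignore the exponentially small errors made when generating random variables from fair bits.

\begin{definition}[Atom]
A non-empty set $K\subseteq V$ is an atom if $|N(v)\triangle K|\le|K|/20$ for every $v\in K$.
\end{definition}

The next two lemmas are variants of known preclustering facts~\cite{CLLN}. We need them for arbitrary targets, so we include proofs.

\begin{lemma}\label{lem:atoms}
In polynomial time one can find disjoint atoms such that all but $O(\Delta(G))$ arcs lie inside one of them.
\end{lemma}
\begin{proof}
Compute a $4$-approximate solution of $\MDA$~\cite{CGW}. For $v$ in its cluster $B$, put $c(v)=|N(v)\triangle B|$, so that $\sum_vc(v)\le4\Delta(G)$. Call $v$ bad if $c(v)>|B|/41$. If $B$ has at most $|B|/41$ bad vertices, output the set $K$ of its other vertices. This is an atom, because $|N(v)\triangle K|\le2|B|/41\le|K|/20$ for $v\in K$.

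A bad vertex has $d(v)\le|B|+c(v)\le42c(v)$. If $B$ yields no atom, then $\sum_{v\in B}c(v)>|B|^2/41^2$, and so $\sum_{v\in B}d(v)=O(\sum_{v\in B}c(v))$. Finally, an arc between two atoms is a disagreement of the approximate solution.\qed
\end{proof}

\begin{lemma}\label{lem:intact}
Let $K$ be an atom, and let $\C$ separate $X$ ordered pairs of $K$. Move all of $K$ into the cluster of a uniformly random $z\in K$. The expected change of $\Phi$ is at most $-2X/5$. In particular, optimal solutions do not split atoms.
\end{lemma}
\begin{proof}
A vertex of $K$ outside the largest part of $K$ is separated from at least $|K|/2$ vertices of $K$. So there are at most $2X/|K|$ such vertices. Every separated pair contains one of them, and hence at most $2\cdot(2X/|K|)\cdot|K|/20=X/5$ separated ordered pairs are non-adjacent. The cost inside $K$ therefore changes by at most $-3X/5$.

Let $C(u)$ be the cluster of $u$. The cost between $K$ and $V\setminus K$ changes by
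\[
2\sum_{u\in K}\sum_{w\notin K}(1-2A_{uw})\big(\mathbf 1[w\in C(z)]-\mathbf 1[w\in C(u)]\big).
\]
The terms without $A$ have mean zero, by the symmetry between $u$ and $z$. The terms with $A$ contribute at most $4|K|/20$ for each $u$ separated from $z$, and nothing for other $u$. Their mean is at most $X/5$.\qed
\end{proof}

Both algorithms choose $h$ of the atoms and call them \emph{fixed}. Let $H$ be their union, let $U=V\setminus H$ and $m=|U|$, and write $P^\circ=P\cap U$ for any set $P$. An arc is \emph{loose} if it is not inside a fixed atom. Let $W$ be an upper bound on the number of loose arcs, so $\sum_{v\in U}d(v)\le W$.

The target $\T$ will never split a fixed atom. If there are no loose arcs, the fixed atoms form a partition of $V$ at least as good as $\T$, and we output it. So assume $W>0$. Let $T(v)$ be the target cluster of $v$, and put
\[
f(v)=|N(v)\cap T(v)|\ge1 .
\]

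Give the vertices independent ranks, uniform in $[0,1]$. The \emph{leader} of $v\in U$ is the vertex of least rank in $N(v)\cap T(v)$. Scanning $N(v)$ in rank order finds it with $(d(v)+1)/(f(v)+1)\le d(v)/f(v)$ queries in expectation. A vertex of $H$ is its own leader. The \emph{node} of $v$ is the fixed atom that contains its leader if there is one, and is the leader itself otherwise. The vertices whose nodes we look up will always be chosen independently of the ranks.

Given a rate $q>0$, select each loose arc independently with probability $\min(1,q)$ and query it. If the answer is yes, look up the nodes of its ends and link them. Two vertices are in the same \emph{piece} if their nodes are connected by links. The pieces refine $\T$ and do not split fixed atoms. The piece $P(v)$ of $v$ is known as soon as its node is. An arc is \emph{lost} if it lies inside a target cluster but not inside a piece.

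\begin{lemma}\label{lem:pieces}
In expectation, this construction makes at most $3qW$ queries and loses at most $2m/\sqrt q+h/q$ arcs.
\end{lemma}
\begin{proof}
In expectation at most $qW$ arcs are selected, and $v\in U$ is looked up at most $2qf(v)$ times, at cost $d(v)/f(v)$ each. This proves the first bound. If $q\ge1$ no arc is lost, so let $q<1$.

Call $v\in U$ \emph{late} if its leader has rank above $\sqrt q$. This has probability at most $e^{-\sqrt qf(v)}$. The expected number of arcs inside target clusters with a late end is thus at most $\sum_{v\in U}2f(v)e^{-\sqrt qf(v)}\le m/\sqrt q$.

The other loose arcs inside target clusters form a multigraph on the fixed atoms and the vertices of $U$ of rank at most $\sqrt q$. If it has $r$ nodes, then $\E[r]=h+m\sqrt q$. Fix the ranks and, as in~\cite{KKT}, scan these arcs one at a time. An arc that joins two current components is selected with probability $q$, and at most $r$ such arcs are ever selected. So we meet at most $r/q$ such arcs in expectation. They include every lost arc of the multigraph.\qed
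\end{proof}

The procedures in Table~\ref{tab:sample} give each $u\in U$ a random weight whose mean is close to $1$, although $f(u)$ is unknown. The parameter $\gamma\ge0$ lowers the mean in exchange for better tails.

\begin{table}[ht]
\centering
\begin{tabular}{|p{0.94\textwidth}|}
\hline
$\Wait(u,\gamma)$\\
\quad -- Repeat the following round. With probability $\gamma/(d(u)+\gamma)$, stop. Otherwise query $u$ against a uniformly random member of $N(u)$, and stop if the answer is yes.\\
\quad -- Return the number of rounds divided by $d(u)+\gamma$.\\
\hline
$\Weight(u,\gamma)$\\
\quad -- Query $u$ against $\mathrm{Poisson}(q\,d(u))$ independent uniformly random members of $N(u)$.\\
\quad -- For each yes, call $\Wait(u,\gamma)$. Let $Y_u$ be the sum of the results divided by $q$.\\
\quad -- If $Y_u>0$, look up the node of $u$. Return $Y_u$.\\
\hline
\end{tabular}
\caption{The sampling procedures. All calls use fresh randomness.}\label{tab:sample}
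\end{table}

\begin{lemma}\label{lem:sample}
Write $d=d(u)$ and $f=f(u)$.
\begin{enumerate}
\item $\Wait(u,\gamma)$ makes $d/(f+\gamma)$ queries in expectation. Its result is a conditional expectation of an exponential random variable of rate $f+\gamma$.
\item $\Weight(u,\gamma)$ makes at most $3qd$ queries in expectation, and
\[
\E[Y_u]=\frac f{f+\gamma},\qquad\Var[Y_u]\le\frac2{qf},\qquad\E[e^{q\beta Y_u}]\le\exp\Big(\frac{q\beta f}{f+\gamma-\beta}\Big)\ \text{ for }|\beta|\le\gamma .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A round makes a query with probability $d/(d+\gamma)$ and is the last with probability $(f+\gamma)/(d+\gamma)$. Give the rounds independent exponential durations of rate $d+\gamma$. The total duration is exponential of rate $f+\gamma$. Its mean given the number of rounds is the result $\tau$ of the call.

By Jensen's inequality, $\E[\tau^2]\le2/(f+\gamma)^2$ and $\E[e^{\beta\tau}]\le(f+\gamma)/(f+\gamma-\beta)$. The number of calls to $\Wait$ is $\mathrm{Poisson}(qf)$. Hence $\E[Y_u]=f\,\E[\tau]$, $\Var[Y_u]=f\,\E[\tau^2]/q$ and $\E[e^{q\beta Y_u}]=\exp(qf(\E[e^{\beta\tau}]-1))$. Each of the three lines of $\Weight$ makes at most $qd$ queries in expectation.\qed
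\end{proof}

It remains to turn estimates into a clustering. Suppose we have a set of \emph{labels}, each assigned to a \emph{bin}. The bins will be the output clusters. Each fixed atom has a label, and $\chi_P$ is the indicator vector of the vertices of $H$ with label $P$. We also have numbers $S(v,P)\ge0$ for $v\in U$, meant to estimate the number of neighbours of $v$ in $U$ with label $P$. A label is \emph{blank} if $\chi_P=0$ and $S(\cdot,P)=0$.

A \emph{fractional labelling} $y$ gives each $v\in U$ a probability distribution $(y_{vP})_P$ on the labels. We view $y_P$ as a vector on $V$ that is zero on $H$, and define
\begin{align*}
\ell_i(y)&=\sum_{P\text{ in bin }i}\|\chi_P+y_P\|_1,\qquad\qquad
\Pi(y)=\sum_{v\in U}\max_P\big(S(v,P)-(Ay_P)_v\big)_+,\\
\Gamma(y)&=\sum_P\Big(\chi_P^{\top}A\chi_P+2y_P^{\top}A\chi_P+\sum_{v\in U}y_{vP}S(v,P)\Big),\\
F(y)&=D+\sum_i\ell_i(y)^2-2\Gamma(y)+2\Pi(y).
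\end{align*}

\begin{lemma}\label{lem:round}
In polynomial time, and without queries, one can distribute $V$ among the bins so that the resulting partition costs at most $\min_yF(y)$.
\end{lemma}
\begin{proof}
Minimising $F$ is a convex quadratic program, so it can be done in polynomial time~\cite{KTK}. Let $y$ be a minimiser, and put $x_i=\sum_{P\text{ in bin }i}(\chi_P+y_P)$. Since $\sum_Py_{vP}=1$, we have $\sum_{v,P}y_{vP}S(v,P)-\Pi(y)\le\sum_Py_P^{\top}Ay_P$. As $A$ has non-negative entries, it follows that $\Gamma(y)-\Pi(y)\le\sum_ix_i^{\top}Ax_i$. Thus
\[
F(y)\ge D+\sum_{u,v}(1-2A_{uv})\sum_ix_{iu}x_{iv}.
\]
Put each $v$ independently in bin $i$ with probability $x_{iv}$. By~\eqref{eq:cost}, the expected cost is the right-hand side with each diagonal term $-\sum_ix_{iv}^2$ replaced by $-1$, which is no larger. The method of conditional expectations makes the rounding deterministic.\qed
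\end{proof}

Write $X_{vP}=N(v)\cap P^\circ$. Suppose that the parts of a partition $\mathcal P$ are labels, each in its own bin, that each fixed atom is labelled by the part containing it, and that all other labels are blank. If $y$ gives each vertex the label of its part, then~\eqref{eq:cost} shows that
\begin{equation}\label{eq:F}
F(y)=\Phi(\mathcal P)+2\sum_{P\in\mathcal P}\sum_{v\in P^\circ}\big(|X_{vP}|-S(v,P)\big)+2\sum_{v\in U}\max_{P\in\mathcal P}\big(S(v,P)-|X_{vP}|\big)_+ .
\end{equation}

\section{Query Approximation Algorithm (proof of Theorem~\ref{thm:main})}\label{sec:main}
Let $\T$ be an optimal solution of $\MDA$ with $k$ clusters. By Lemma~\ref{lem:intact} it splits no atom. The algorithm is given in Table~\ref{tab:main}. It knows every piece that contains a fixed atom or a vertex of positive weight. All other pieces are blank labels, so it represents them by $n$ blank labels.

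\begin{table}[ht]
\centering
\begin{tabular}{|p{0.94\textwidth}|}
\hline
{\tt Query-Cluster}$(G,\eps)$\\
{\bf(1)} Fix all atoms of Lemma~\ref{lem:atoms}. Let $W$ be the number of loose arcs.\\
{\bf(2)} If $m=0$, put $\hat\kappa=0$. Otherwise put $\gamma=\eps W/m$, draw $R=\lceil16000/\eps\rceil$ independent uniform vertices $v\in U$, and let $\hat\kappa$ be $m$ times the average of $\Wait(v,\gamma)$.\\
{\bf(3)} Put $q=(h+4\hat\kappa)/(\eps^2W)$ and construct the pieces.\\
{\bf(4)} For each $u\in U$, let $Y_u=\Weight(u,0)$.\\
{\bf(5)} In each piece $P$ with $Y(P^\circ)>0$, choose one $u$ with $Y_u>0$. Let $b_P$ be the sum of two calls to $\Wait(u,0)$, divided by $\eps q$.\\
{\bf(6)} Put $S(v,P)=(Y(X_{vP})-b_P)_+$ for these pieces, and $S(v,P)=0$ for the others.\\
{\bf(7)} Apply Lemma~\ref{lem:round} with the pieces as labels, each in its own bin.\\
\hline
\end{tabular}
\caption{The algorithm for $\MDA$. Step (2) replaces knowledge of $k$.}\label{tab:main}
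\end{table}

We have $W=O(\Delta(G))$. Making $v$ a singleton does not improve $\T$, so
\begin{equation}\label{eq:dense}
|T(v)|/2<f(v)\le|T(v)| .
\end{equation}
If $v$ lies in the smallest fixed atom $K$ of its cluster, then $|T(v)|<2d(v)<3|K|$. So a cluster contains at most two fixed atoms, and $h\le2k$. Put $\kappa=\sum_{v\in U}1/(f(v)+\gamma)$. By Cauchy--Schwarz and~\eqref{eq:dense},
\begin{equation}\label{eq:kappa}
m^2/(2W)\le\kappa\le2k .
\end{equation}

\begin{lemma}
Step (2) makes $O(1/\eps^2)$ queries in expectation. With probability at least $0.999$, it gives $|\hat\kappa-\kappa|\le\kappa/2$.
\end{lemma}
\begin{proof}
Let $m>0$. Each call makes at most $W/(m\gamma)=1/\eps$ queries in expectation. Also $\E[\hat\kappa]=\kappa$, and by Lemma~\ref{lem:sample} and~\eqref{eq:kappa},
\[
\Var[\hat\kappa]\le\frac mR\sum_{v\in U}\frac2{(f(v)+\gamma)^2}\le\frac{2m\kappa}{R\gamma}\le\frac{4\kappa^2}{R\eps}.
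\]
Now apply Chebyshev's inequality.\qed
\end{proof}

Fix such a value of $\hat\kappa$. Then $h+2\kappa\le\eps^2qW\le14k$. Steps (3) and (4) make at most $6qW$ queries in expectation. Step (5) makes at most $\sum_{u\in U}qf(u)\cdot2d(u)/f(u)\le2qW$. The total is $O(k/\eps^2)$.

Let $\mathcal P$ be the partition into pieces. Refining $\T$ raises the cost by at most the number of lost arcs. So Lemma~\ref{lem:pieces} and~\eqref{eq:kappa} give $\E[\Phi(\mathcal P)]\le\Delta(G)+3\eps W$.

\begin{lemma}
Given $\mathcal P$, the labelling $y$ of~\eqref{eq:F} satisfies $\E[F(y)]\le\Phi(\mathcal P)+12\eps W$.
\end{lemma}
\begin{proof}
Let $P$ be a piece inside the target cluster $C$. If $Y(P^\circ)=0$, define $b_P=1/(\eps q|C|)$, so that the formula of step (6) holds for every piece. A sum of two independent exponential variables of rate $f$ has mean $2/f$, and its reciprocal has mean $f$. By Lemma~\ref{lem:sample}, Jensen's inequality and~\eqref{eq:dense},
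\[
\E[b_P\mid Y]\le\frac4{\eps q|C|},\qquad\E[1/b_P\mid Y]\le\eps q|C| .
\]
Let $X=X_{vP}$. The sum $Y(X)$ has mean $|X|$ and variance at most $4|X|/(q|C|)$. Since $(z-b)_+\le z^2/(4b)$ for $b>0$,
\[
\E\big[(S(v,P)-|X|)_+\big]\le\E\Big[\frac{(Y(X)-|X|)^2}{4b_P}\Big]\le\eps|X| .
\]
Summing over $v$ and $P$ bounds the expectation of the last sum in~\eqref{eq:F} by $\eps W$.

For $v\in P^\circ$ we use $S(v,P)\ge0$, $S(v,P)\ge Y(X)-b_P$ and $|X|\le f(v)\le|C|$ to get
\[
\E\big[|X|-S(v,P)\big]\le\min\Big(f(v),\frac4{\eps qf(v)}\Big)\le\gamma+\frac8{\eps q(f(v)+\gamma)} .
\]
The last step follows by considering $f(v)\le\gamma$ and $f(v)>\gamma$ separately. The sum over $v\in U$ is at most $\eps W+8\kappa/(\eps q)\le5\eps W$.\qed
\end{proof}

By Lemma~\ref{lem:round}, the non-negative quantity $\Phi(\C)-\Delta(G)$ has expectation at most $15\eps W=O(\eps\Delta(G))$. The expected running time is $\poly(n,1/\eps)$. Markov's inequality, applied to the error, the time and the number of queries, proves Theorem~\ref{thm:main}.

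\section{Query Approximation Algorithm with $k$ Clusters (proof of Theorem~\ref{thm:k})}\label{sec:k}
Target clusters may now be sparse, so~\eqref{eq:dense} can fail. We must also combine the pieces into $k$ clusters.

Find the atoms of Lemma~\ref{lem:atoms} and choose a uniformly random representative in each. In every query, replace a vertex of an atom by its representative. This simulates a target that has at most $k$ clusters and splits none of the atoms. By Lemma~\ref{lem:intact}, applied to one atom after another, its expected cost is at most that of the original target. We condition on the representatives and call the new target $\T$.

Fix the $k$ largest atoms, or all of them if there are fewer. Let $W_0$ be the number of loose arcs. A pair inside a target cluster, but not inside a fixed atom, is a loose arc or a disagreement. Therefore
\begin{equation}\label{eq:pairs}
\frac{m^2}k\le\sum_{C\in\T}|C|\,|C^\circ|\le\sum_{C\in\T}|C|^2-\sum_{K\text{ fixed}}|K|^2\le W_0+\Phi(\T).
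\end{equation}
In each target cluster that contains atoms, mark a largest one. Every vertex of an unmarked atom $K$ has at least $19|K|/20$ non-neighbours in its cluster. So the sum of $|K|^2$ over unmarked atoms is $O(\Phi(\T))$. At most $k$ atoms are marked, so the sum over the atoms that are not fixed is no larger. Hence $W_0=O(\Phi(\T))$.

Choose a rational $M>0$ such that $W=kM^2$ lies between $W_0+m^2/k$ and twice that number. Put
\[
L=\lceil\ln(k+1)\rceil,\qquad g=\eps M,\qquad q=L/g^2,\qquad\lambda=qg=L/g .
\]
We will use the following facts repeatedly:
\[
W=O(\Phi(\T)),\qquad qW=kL/\eps^2,\qquad gm\le gkM=\eps W,\qquad1/\lambda\le g .
\]

\subsection{The case $k\le1/\eps$}
Here the labels and the bins are the target clusters themselves. Let $Y_u=\Weight(u,g)$. Identify the cluster of each fixed atom, and of each node when it is first met, using at most $k$ queries. Put $S(v,C)=Y(X_{vC})$ and apply Lemma~\ref{lem:round} with $k$ labels. Clusters that were never met are blank labels.

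Each node met is a fixed atom, a vertex of $U$ of rank at most $\sqrt q$, or the leader of a late vertex of positive weight. The expected number of nodes met is thus at most
\[
k+m\sqrt q+\sum_{u\in U}qf(u)e^{-\sqrt qf(u)}\le k+2m\sqrt q\le k+2k\sqrt L/\eps .
\]
Since $k\le1/\eps$, we make $O(kL/\eps^2)$ queries in expectation.

Consider~\eqref{eq:F} with $\mathcal P=\T$. Each $u\in U$ lies in at most $f(u)$ of the sets $X_{vT(v)}$, and $1-\E[Y_u]\le g/f(u)$. So the first error sum has expectation at most $gm$. Lemma~\ref{lem:sample} with $\beta=g$ gives $\E[e^{\lambda(S(v,C)-|X_{vC}|)}]\le1$. By Jensen's inequality, each maximum in the second sum has expectation at most $\ln(k+1)/\lambda\le g$. Hence $\E[F(y)]\le\Phi(\T)+4\eps W$, as required.

\subsection{A packing lemma}
For an assignment of items to $k$ bins, let $\Psi$ be the sum of the squared loads minus the sum of the squared item sizes. Equivalently, $\Psi$ is the sum of the products of sizes over ordered pairs of distinct items in the same bin. It can be far smaller than the sum of the squared loads, and we need to approximate it multiplicatively.

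We use the following result. In bin packing, a \emph{pattern} is a multiset of item sizes that fits in one bin. A fractional packing gives the patterns non-negative weights that cover each size at least as often as it occurs. Its value is the total weight.

\begin{theorem}[Hoberg and Rothvoss~\cite{HR}]\label{thm:HR}
If a bin packing instance has a fractional packing of value at most $k$, where $k\ge2$, then a packing into $k+O(\log k)$ bins can be found in expected polynomial time.
\end{theorem}

\begin{lemma}\label{lem:pack}
Suppose items with positive integer sizes, given in unary, have a hidden assignment to $k$ bins, and we may ask whether two items share a bin. After $O(kL/\eps^2)$ queries we can do the following for any integer $\sigma\ge0$, given in unary, in expected polynomial time and with no further queries. Add $\sigma$ items of size $1$, and assign all items to $k$ bins with $\Psi\le(1+O(\eps))\Psi^*$. Here $\Psi^*$ is the least value of $\Psi$ over all extensions of the hidden assignment to the added items.
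\end{lemma}
\begin{proof}
Put $r=\lceil L/\eps^2\rceil$. The $k+r$ largest original items (all of them, if there are fewer) are \emph{major}. All other items, including the added ones, are \emph{minor}. A major item is \emph{crowded} if its hidden bin contains another major item. Let $b_i^*$ be the total size of the major items in hidden bin $i$.

\smallskip\noindent\underline{\emph{The queries.}}
We construct a \emph{base assignment} of the major items, with loads $b_i$, such that
\begin{equation}\label{eq:major}
\text{if at most $14r$ items are crowded, then }\sum_i\varphi(b_i)\le\sum_i\varphi(b_i^*)\text{ for all convex }\varphi .
\end{equation}
If there are at most $43r$ major items, find their hidden assignment with $43rk$ queries and use it. Otherwise $r<k$. Compare each of the $42r$ smallest major items with every major item. This takes $O(rk)$ queries and reveals the major items in their bins. Keep the revealed bins that contain two or more major items. Let $x$ be the amount by which the number of remaining major items exceeds the number of remaining bins, or $0$ if there is no excess. Put the $2x$ smallest remaining items in pairs and each of the others alone. If there are fewer than $2x$ remaining items, use any assignment.

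To prove~\eqref{eq:major} we may assume $\varphi(0)=0$. For a bin with item sizes $z_1,\dots,z_c$, put $\psi=\varphi(\sum_jz_j)-\sum_j\varphi(z_j)$. It suffices to compare the sums of $\psi$ in the two assignments. The quantity $\psi$ is zero if $c\le1$, and by convexity it is non-decreasing in each $z_j$. Let $b$ be the size of the $42r$-th smallest major item, and put $\psi_0=\varphi(2b)-2\varphi(b)\ge0$.

Major items in unrevealed bins have size at least $b$. So such a bin with $c\ge1$ major items has $\psi\ge\varphi(cb)-c\varphi(b)\ge(c-1)\psi_0$. The numbers $c-1$ add up to at least $x$. Thus the unrevealed bins contribute at least $x\psi_0$, and $x\le14r$. At least $28r$ of the $42r$ smallest major items are not crowded, and these are among the remaining items. So our $x$ pairs use items of size at most $b$, and contribute at most $x\psi_0$. This proves~\eqref{eq:major}.

\smallskip\noindent\underline{\emph{The scale of $\Psi$.}}
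Given $\sigma$, list all sizes as $s_1\ge s_2\ge\cdots$, major items first. If there are at most $k$ items, we achieve $\Psi=0$. Otherwise put $R=\sum_{j>k}s_j$, and define the level $s>s_k$ by $\sum_{j\le k}(s-s_j)_+=R$. If $k-k'$ items have size at least $s$, then $k'\ge1$ and the other items have total size $k's$. So in every partial assignment \emph{some bin has load at most $s$}. Putting the $k$ largest items in separate bins and each further item in a least loaded bin therefore gives $\Psi\le2Rs$.

Conversely, the loads $\ell_i$ of any assignment satisfy $\ell_i^2\ge2s\ell_i-s^2+(\ell_i-s)_+^2$ and $\sum_i(\ell_i-s)_+^2\ge\sum_j(s_j-s)_+^2$. Both are equalities for the vector $(\max(s_j,s))_{j\le k}$, which has the same sum as $(\ell_i)$. Hence every assignment has
\[
\Psi\ge\sum_{j\le k}\big(\max(s_j,s)^2-s_j^2\big)-\sum_{j>k}s_j^2\ge R(s+s_k)-Rs_k=Rs .
\]
We return the better of the greedy assignment and one of the two below, so we may assume $Rs\le\Psi^*\le2Rs$. Put $t=R/s$.

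\smallskip\noindent\underline{\emph{Case $t\le L/\eps$.}}
Then $t\le\eps r$. At most $2t+r\le3r$ major items have size at most $s/2$. An item larger than $s/2$ that shares its hidden bin with another such item contributes more than $s^2/4$ to $\Psi^*$, so there are at most $8t$ of these. Every other crowded item is the only item larger than $s/2$ in a bin that also contains a major item of size at most $s/2$. So at most $3r+8r+3r=14r$ items are crowded, and~\eqref{eq:major} applies.

Start from the base assignment and add each minor item to a least loaded bin. Let $\mu$ be the final minimum load. Let $Z$ be the total size of the minor items and $z$ their largest size, with $z=1$ if there are none. Put $p(\ell)=(\ell-\mu)(\ell-\mu-1)$. Let $\varphi$ be equal to $p$ on $[\mu+1,\infty)$ and zero below. Then $\varphi$ is convex and non-decreasing. On the integers $p\ge\varphi$, with equality from $\mu$ onwards.

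A bin that receives a minor item ends with load at most $\mu+z$. Up to that point $\varphi$ grows by at most $2(z-1)$ per integer step. So our final loads $\ell_i$ and the loads $\ell_i^*$ of the best extension satisfy
\[
\sum_ip(\ell_i)=\sum_i\varphi(\ell_i)\le\sum_i\varphi(b_i^*)+2(z-1)Z\le\sum_ip(\ell_i^*)+2(z-1)Z .
\]
The two load vectors have the same sum, so $\Psi\le\Psi^*+2(z-1)Z$. If $z=1$ we are done. If $z\ge2$ there are $k+r$ major items, so $Z\le R$ and $z\le R/r$. The error is then at most $2R^2/r=2(t/r)Rs\le2\eps\Psi^*$.

\smallskip\noindent\underline{\emph{Case $t>L/\eps$.}}
Here we compete with the best of all assignments. In that assignment, a bin with two or more items has load at most $2s$. Otherwise it would pay to move its smallest item to a bin of load at most $s$. So we may give each item larger than $2s$ a bin of its own. Let $k_1$ bins remain.

Find a fractional packing of the other items with capacity $2s$ and total weight $k_1$, allowing the empty pattern, that minimises the weighted sum of squared loads. This is a linear program of polynomial size, since patterns are paths through the partial sums $0,\dots,\lfloor2s\rfloor$. Its value $\mathrm{LP}$ is at most the sum of the squared loads of these $k_1$ bins in the best assignment. Lay the patterns along $[0,k_1)$ by decreasing load, each as an interval whose length is its weight. Let $c_i$ be the largest load in $[i-1,i)$. Then $\sum_ic_i^2\le\mathrm{LP}+4s^2$.

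Add $k_1$ dummy items, of sizes $5s-c_i$. With capacity $5s$, all these items have a fractional packing of value $k_1$. Apply Theorem~\ref{thm:HR}. No two dummies fit together, and we put the real items packed with dummy $i$ into bin $i$, giving load at most $c_i$. The items left over have total size $O(Ls)$. Add each to a least loaded bin. One of size $z\le2s$ raises the sum of squared loads by at most $2sz+z^2\le4sz$. Hence $\Psi\le\Psi^*+O(Ls^2)$, and $Ls^2<\eps ts^2=\eps Rs\le\eps\Psi^*$.\qed
\end{proof}

\subsection{The case $k>1/\eps$}
Construct the pieces with rate $q$. By Lemma~\ref{lem:pieces}, at most $2gm+kg^2\le3\eps W$ arcs are lost in expectation.

Suppose first that $g<1$. Then $q>1$, so every loose arc is selected, including $(v,v)$ for $v\in U$. All pieces are known and no arc is lost. Apply Lemma~\ref{lem:pack} to the pieces, with sizes $|P|$, hidden assignment $\T$ and $\sigma=0$. By~\eqref{eq:pairs} we have $\Psi^*=O(\Phi(\T))$, and by~\eqref{eq:cost} the result costs at most $\Phi(\T)+O(\eps\Psi^*)$.

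For $g\ge1$ we continue as in Table~\ref{tab:k}. Each item contains a known vertex, so the queries of Lemma~\ref{lem:pack} are same-cluster queries. The expected number of queries is $O(kL/\eps^2)$, and the expected time is polynomial.

\begin{table}[ht]
\centering
\begin{tabular}{|p{0.94\textwidth}|}
\hline
{\tt Pack-and-Round}\\
{\bf(1)} For each $u\in U$, let $Y_u=\Weight(u,g)$ and $Y'_u=\Weight(u,3g)$.\\
{\bf(2)} For each piece $P$, put $a_P=\min\big(n,\lfloor(Y(P^\circ)-g)_+\rfloor\big)$, $\ s_P=|P\cap H|+a_P$ and $S(v,P)=(Y'(X_{vP})-4g)_+$.\\
{\bf(3)} The items are the pieces with $s_P>0$, with sizes $s_P$ and hidden assignment $\T$. Make the queries of Lemma~\ref{lem:pack}.\\
{\bf(4)} For each $\sigma=0,\dots,n$, assign the items to $k$ bins by Lemma~\ref{lem:pack}. Then apply Lemma~\ref{lem:round}, with these pieces as labels and one extra blank label in each bin.\\
{\bf(5)} Return the best partition found.\\
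\hline
\end{tabular}
\caption{The algorithm for $k>1/\eps$ and $g\ge1$.}\label{tab:k}
\end{table}

We will exhibit a value of $\sigma$ and a labelling $y$ with $\E[F(y)]\le(1+O(\eps))\Phi(\T)$. The expectations in the next three lemmas are conditional on the pieces. Put $w_u=f(u)/(f(u)+2g)$ and $w'_u=f(u)/(f(u)+4g)$. Lemma~\ref{lem:sample} with $\beta=\pm g$ shows that for every $X\subseteq U$, each of the four variables
\begin{equation}\label{eq:mgf}
Y(X)-|X|,\qquad w(X)-Y(X),\qquad Y'(X)-w(X),\qquad w'(X)-Y'(X)
\end{equation}
has exponential moment at most $1$ at $\lambda$. Note that $e^{-\lambda g}=e^{-L}\le\eps$.

We also need a tail bound that is proportional to the mean. If $Z\ge0$ and $\E[e^{\lambda Z}]\le e^{\lambda\nu}$, then
\begin{equation}\label{eq:tail}
\E[(Z-\nu-g)_+]\le\eps\nu,\qquad\E[(Z-\nu-g)_+^2]\le2\eps\nu/\lambda .
\end{equation}
Indeed, $z_+^j\le j!\,\lambda^{-j}(e^{\lambda z}-1)_+$ for $j=1,2$. Moreover $(e^{\lambda(Z-\nu-g)}-1)_+\le e^{-\lambda(\nu+g)}(e^{\lambda Z}-1)$, whose mean is at most $\eps(1-e^{-\lambda\nu})\le\eps\lambda\nu$.

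Say that $P$ \emph{fails} if $Y(P^\circ)<w(P^\circ)-g$. By~\eqref{eq:mgf} this has probability at most $\eps$. If $P$ does not fail, then $a_P\ge w(P^\circ)-3g$, since $g\ge1$. Call $P$ \emph{heavy} if $|P\cap H|\ge M$. For $P^\circ\ne\emptyset$ define
\[
\theta_P=\begin{cases}0&\text{if $P$ fails,}\\1&\text{if $P$ is heavy and does not fail,}\\(1-3g/w(P^\circ))_+&\text{otherwise.}\end{cases}
\]
A vertex $v\in P^\circ$ gives mass $y_{vP}=\theta_Pw_v$ to its own piece and none to other pieces. Then $\|y_P\|_1\le a_P$ if $P$ is not heavy, and $\|y_P\|_1\le a_P+3g$ if it is. In particular, only items receive mass. The remaining mass goes to the blank labels, as follows.

\begin{lemma}\label{lem:load}
One can choose $\sigma$ and distribute the remaining mass among the extra blank labels so that $\E[\sum_i\ell_i(y)^2]\le\sum_{C\in\T}|C|^2+O(\eps\Phi(\T))$.
\end{lemma}
\begin{proof}
Put $s'_P=|P\cap H|+\max(a_P,\lceil\|y_P\|_1\rceil)$. This equals $s_P$ unless $P$ is heavy, in which case it exceeds $s_P$ by at most $4g=4\eps M$. So $s_P\le s'_P\le(1+4\eps)s_P$. Replacing $s$ by $s'$ multiplies $\Psi$ by a factor between $1$ and $(1+4\eps)^2$, for every assignment. The guarantee of Lemma~\ref{lem:pack} therefore also holds for the sizes $s'$, which we use from now on.

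Take $\sigma=\sum_P(|P|-s'_P)_+$, where the sum is over all pieces. Extend the hidden assignment by putting $(|P|-s'_P)_+$ unit items in the cluster containing $P$. Cluster $C$ then has load $\sum_{P\subseteq C}\max(|P|,s'_P)=|C|+\sum_{P\subseteq C}\xi_P$, where $\xi_P=(a_P-|P^\circ|)_+$. Let $Q$ be the sum of the squares of these loads.

The $\xi_P$ are independent. By~\eqref{eq:tail}, $\E[\xi_P]\le\eps|P^\circ|$ and $\E[\xi_P^2]\le2\eps g|P^\circ|$. Using~\eqref{eq:pairs},
\[
\E[Q]\le\sum_C\big(|C|+\eps|C^\circ|\big)^2+2\eps gm\le\sum_C|C|^2+O(\eps\Phi(\T)).
\]
The extension has $\Psi\le Q-\sum_{K\text{ fixed}}|K|^2$, which has expectation $O(\Phi(\T))$ by~\eqref{eq:pairs}. So the loads $\ell'_i$ of the computed assignment satisfy $\E[\sum_i(\ell'_i)^2]\le\E[Q]+O(\eps\Phi(\T))$.

The fixed atoms and the mass already assigned occupy at most $\ell'_i$ in bin $i$, and $\sum_i\ell'_i\ge n$. So the remaining mass can be distributed with $\ell_i(y)\le\ell'_i$ for all $i$.\qed
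\end{proof}

\begin{lemma}\label{lem:pen}
$\E[\Pi(y)]\le2\eps W$.
\end{lemma}
\begin{proof}
Let $X=X_{vP}$. If $P$ does not fail, then $(Ay_P)_v\ge w(X)-3g$. So in all cases
\[
\big(S(v,P)-(Ay_P)_v\big)_+\le\big(Y'(X)-w(X)-g\big)_++|X|\cdot\mathbf 1[P\text{ fails}].
\]
By~\eqref{eq:tail} this has expectation at most $2\eps|X|$. Sum over $v$ and $P$.\qed
\end{proof}

\begin{lemma}\label{lem:gain}
$\E[\Gamma(y)]\ge\sum_P\mathbf 1_P^{\top}A\mathbf 1_P-O(\eps W)$, where the sum is over all pieces.
\end{lemma}
\begin{proof}
By the definition of $\Gamma$,
\[
\sum_P\mathbf 1_P^{\top}A\mathbf 1_P-\Gamma(y)\le2\sum_P\sum_{v\in P^\circ}(1-y_{vP})|N(v)\cap P|+\sum_P\sum_{v\in P^\circ}\big(|X_{vP}|-S(v,P)\big)_+ .
\]
In the first sum, write $1-y_{vP}=(1-w_v)+(1-\theta_P)w_v$, and use $|N(v)\cap P|\le\min(f(v),|P|)$. The terms $1-w_v$ contribute at most $2gm$. For the other terms, failed pieces contribute at most $\eps W$ in expectation, and heavy pieces that do not fail contribute nothing. Any other piece has $(1-\theta_P)w(P^\circ)\le3g$, so it contributes at most $3g|P|$. At most $k$ pieces meet $H$, so the pieces that are not heavy have total size at most $m+kM$. They contribute at most $6\eps W$.

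In the second sum, with $X=X_{vP}$,
\[
\big(|X|-S(v,P)\big)_+\le\big(|X|-w'(X)\big)+4g+\big(w'(X)-Y'(X)\big)_+ .
\]
Each $u\in U$ lies in at most $f(u)$ of these sets $X$, and $1-w'_u\le4g/f(u)$. So the first terms add up to at most $4gm$. The last term has expectation at most $1/\lambda\le g$, by~\eqref{eq:mgf} and $z_+\le e^{\lambda z}/\lambda$. The second sum thus has expectation at most $9gm\le9\eps W$.\qed
\end{proof}

The sum $\sum_P\mathbf 1_P^{\top}A\mathbf 1_P$ equals $\sum_{C\in\T}\mathbf 1_C^{\top}A\mathbf 1_C$ minus the number of lost arcs. Lemmas~\ref{lem:load}--\ref{lem:gain} and~\eqref{eq:cost} now give $\E[F(y)]\le(1+O(\eps))\Phi(\T)$. Lemma~\ref{lem:round} completes the proof of Theorem~\ref{thm:k}.

\section{Query Lower Bound (proof of Theorem~\ref{thm:lower})}\label{sec:lower}
We use the following hypothesis.
\begin{quote}
\underline{\bf Gap-ETH}~\cite{Din16,MR}: There are $\delta,c_0>0$ such that no bounded-error randomised algorithm with running time $O(2^{c_0N})$ distinguishes satisfiable $3$-SAT formulas with $N$ clauses from those in which every assignment violates at least $\delta N$ clauses.
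\end{quote}
Call formulas of the second kind \emph{far}. There are linear-size gap-preserving reductions from $3$-SAT to its bounded-occurrence version~\cite{PY}, and from that to not-all-equal $3$-SAT~\cite[Section~2]{ABJ}. So, after changing $\delta$ and $c_0$, we may assume that each clause asks that its three literals are not all equal, and that each variable occurs at most $d_0$ times, for a constant $d_0\ge3$. The notation below is local to this section and the next.

\begin{lemma}\label{lem:reduction}
There are constants $m_0,c_1>0$ and a randomised polynomial-time reduction with the following properties. Given such a formula and an integer $2\le k\le N/m_0$, it outputs a graph $G$ on $\Theta(N)$ vertices and a threshold $\theta\le O(N^2/k)$. Every optimal solution of $\MDA$ on $G$ has at most $k$ clusters. With probability at least $0.9$:
\begin{itemize}
\item if the formula is satisfiable, then $\Delta(G)\le\theta$;
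\item if the formula is far, then $\Delta(G)>\theta+c_1N^{3/2}/\sqrt k$.
\end{itemize}
\end{lemma}
\begin{proof}
Call each of the $3N$ occurrences of a variable a \emph{wire}, and let $x\in\{\pm1\}^{3N}$ assign values to the wires. Each clause gives a \emph{gate} on its three wires, satisfied when the clause is. Each variable gives a gate on its wires, satisfied when they are all equal. If the formula is satisfiable, some $x^*$ satisfies all gates. If it is far, every $x$ violates at least $\delta N/d_0$ gates, as we see by giving each variable the value of one of its wires.

Put $b=\max(1,\lfloor k/4\rfloor)$, $m=3N/b$ and $t=\lceil\Lambda m\rceil$, where $\Lambda\ge1$ is a constant chosen below. We have $m\ge m_0$, and we take $m_0>d_0$. Divide the clause gates into $b$ \emph{blocks} and the variable gates into $b$ further blocks, each block having between $m-d_0$ and $m+d_0$ wires. A wire $e$ then lies in exactly two blocks $i$ and $i'$. Choose independent uniform signs $\pi_{ei}=-\pi_{ei'}$, one for each wire.

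\smallskip\noindent\underline{\emph{The graph.}}
First let $k\ge4$. The graph has three kinds of vertices, and only the edges listed here.
\begin{itemize}
\item Each block $i$ has two cliques $K_i$ and $K'_i$ of size $80t$, called \emph{anchors}.
\item Each wire is a vertex, adjacent to all of $K_i$ for each of its two blocks $i$.
\item Each block $i$ has $t$ \emph{tests}. Test $j$ draws a vector $r_j$ of signs, indexed by the wires of the block, by choosing a uniformly random satisfying assignment for each gate of the block. All these choices are independent. The test is adjacent to wire $e$ of the block if $r_{je}\pi_{ei}=1$, and to all of $K_i\cup K'_i$.
\end{itemize}
Finally, put $o_j=\frac12\sum_er_{je}\pi_{ei}$. Delete $\lfloor|o_j|/2\rfloor\le t$ edges from test $j$ to $K_i$ if $o_j>0$, and from $j$ to $K'_i$ otherwise.

If $k\le3$ there are two blocks. In this case we identify $K'_1=K_2$ and $K'_2=K_1$, and delete no edges. In both cases there are at most $k$ anchors, and each wire or test has neighbours in exactly two of them. The graph has $\Theta(N)$ vertices and $O(Nt)=O(N^2/k)$ edges.

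\smallskip\noindent\underline{\emph{Optimal solutions.}}
Call a partition \emph{canonical} if each cluster consists of one anchor together with some wires and tests that have neighbours in that anchor. We claim that every optimal solution is canonical.

Every vertex is adjacent to at most $m+d_0+2t\le4t$ wires and tests. So anchors are atoms, and by Lemma~\ref{lem:intact} they are not split. Let $K\cup Z$ be the cluster of an anchor $K$, with $Z$ disjoint from $K$. Splitting off $K$ does not help, so at least half of the pairs in $K\times Z$ are edges. Hence $|Z|\le8t$, and $Z$ contains no anchor.

Define the \emph{affinity} of a vertex to a set of other vertices as its number of neighbours in the set minus its number of non-neighbours in the set. A wire or test that is with neither of its anchors has affinity at most $4t$ to the rest of its cluster. It has affinity at least $80t-2t-8t$ to the cluster of either anchor, so moving it would help. This proves the claim.

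\smallskip\noindent\underline{\emph{The cost of a canonical partition.}}
Encode the position of wire $e$ by $x_e=\pi_{ei}$ if it is with $K_i$. Encode the position of test $j$ of block $i$ by $y_j=1$ if it is with $K_i$, and by $y_j=\omega$ otherwise. Here $\omega=0$ if $k\ge4$, and $\omega=-1$ if $k\le3$. The affinity of the test to the wires that are with $K_i$ is
\[
\sum_er_{je}\pi_{ei}\,\frac{1+\pi_{ei}x_e}2=o_j+\frac12\ip{r_j,x}.
\]
Its affinity to the wires that are with $K'_i$ is $0$ if $k\ge4$, and $o_j-\frac12\ip{r_j,x}$ if $k\le3$. In the first case the deleted edges cancel $o_j$ up to an error of at most $2$. So in both cases, its affinity to the anchor and wires of its cluster is within $2$ of $\frac12y_j\ip{r_j,x}$ plus a number that does not depend on $(x,y)$.

Wires are pairwise non-adjacent, and so are tests. Let $n_i$ be the number of wires with $K_i$; these numbers have average $m/2$. Let $t_C$ be the number of tests in cluster $C$, and let $\bar t$ be the average of the $t_C$. Up to a constant, pairs of wires and pairs of tests cost
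\[
I(x,y)=\sum_i(n_i-m/2)^2+\sum_C(t_C-\bar t\,)^2\ge0 .
\]
The cost of all remaining pairs does not depend on $(x,y)$. Therefore
\begin{equation}\label{eq:canon}
\Big|\Phi(x,y)-\Big(\Phi_0+I(x,y)-\sum_jy_j\ip{r_j,x}\Big)\Big|\le8bt,
\end{equation}
for a number $\Phi_0$ that the reduction can compute. Put $\eta(z)=\max(z,\omega z)$ and $J(x)=\sum_j\eta(\ip{r_j,x})$. Then $J(x)$ is the maximum over $y$ of the sum in~\eqref{eq:canon}.

\smallskip\noindent\underline{\emph{Violations lower the variance.}}
Fix $x$ and a test $j$ of block $i$. The satisfying assignments of a gate are closed under negation. So $\ip{r_j,x}$ is a sum of independent symmetric variables, one for each gate, each at most $d_0$ in absolute value.

A variable gate on $d$ wires has variance $(\sum_ex_e)^2$. This is $d^2$ if $x$ satisfies the gate, and at most $d^2-4$ otherwise. In a random satisfying assignment of a clause, two literals have correlation $-1/3$. So a clause gate has variance $3+2/3$ if $x$ satisfies it, and $3-2=1$ otherwise.

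Let $V_i(x)$ be the variance of $\ip{r_j,x}$. Let $V_i^*\le2d_0m$ be its value when all gates of the block are satisfied. Each violated gate lowers the variance by at least $2$. For a far formula, every $x$ thus has
\begin{equation}\label{eq:drop}
\sum_i\Big(\sqrt{V_i^*}-\sqrt{V_i(x)}\Big)\ge\frac{\delta N}{d_0\sqrt{2d_0m}}=\Omega(b\sqrt m).
\end{equation}

We use the mean central limit theorem (see~\cite{Gol}). It states that for independent centred variables $X_a$ of total variance $V>0$ and a $1$-Lipschitz function $\eta$, the expectations of $\eta(\sum_aX_a)$ and $\eta(\mathcal N(0,V))$ differ by $O(\sum_a\E|X_a|^3/V)$. Here this error is $O(d_0)$, and the case $V=0$ is trivial. Put $\alpha=\E[\eta(\mathcal N(0,1))]\ge1/\sqrt{2\pi}$ and $J^*=\alpha t\sum_i\sqrt{V_i^*}$. Then
\[
\E[J(x)]=\alpha t\sum_i\sqrt{V_i(x)}\pm O(bt).
\]
In the satisfiable case $\E[J(x^*)]\ge J^*-O(bt)$. In the far case~\eqref{eq:drop} gives $\E[J(x)]\le J^*-4B+O(bt)$ for all $x$, where $B=\zeta bt\sqrt m$ and $\zeta>0$ depends only on $\delta$ and $d_0$.

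Redrawing one gate on $d$ wires in one test changes $J(x)$ by at most $2d$. The squares of these bounds add up to at most $4d_0\cdot6Nt=8d_0bmt$. By McDiarmid's inequality,
\[
\mathbf{Pr}\big[\,|J(x)-\E[J(x)]|>B\,\big]\le2\exp\big(-\zeta^2bt/(4d_0)\big).
\]
Since $bt\ge3\Lambda N$, we can choose the constant $\Lambda$ so that, with probability at least $0.95$, no $x\in\{\pm1\}^{3N}$ deviates by more than $B$.

\smallskip\noindent\underline{\emph{The gap.}}
For a far formula, this event and~\eqref{eq:canon} give $\Delta(G)\ge\Phi_0-J^*+3B-O(bt)$.

For a satisfiable formula, take $x=x^*$, and let each $y_j$ maximise $y_j\ip{r_j,x^*}$, breaking ties at random. Because the signs $\pi$ are random, the wires choose between their two anchors independently and uniformly. Because the $r_j$ are symmetric, so do the tests. Hence $\E[I]=O(bt)$, and $I=O(bt)$ with probability at least $0.95$. When both events hold, $\Delta(G)\le\Phi_0-J^*+B+O(bt)$.

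Choose $m_0$ so large that the terms $O(bt)$, and the rounding error in computing $J^*$ and $B$, add up to less than $B/2$. Put $\theta=\min(2|E|,\,\Phi_0-J^*+2B)$. The lemma follows, because $\Delta(G)\le2|E|$ always holds and $B=\Omega(N^{3/2}/\sqrt k)$.\qed
\end{proof}

We now prove Theorem~\ref{thm:lower}. On these graphs, $\MDA$ and $\MDA[k]$ have the same optimal solutions. There is a constant $c_2>0$ such that $\eps\theta\le c_1N^{3/2}/\sqrt k$ whenever $\eps\le c_2\sqrt{k/N}$. Given $k$, which may depend on $N$, take $\eps=c_2\sqrt{k/N}$. Given instead a constant $\eps\le\eps_0=\min(1/2,c_2/\sqrt{2m_0})$, take $k=\lceil\eps^2N/c_2^2\rceil$. In both cases $k/\eps^2\le2N/c_2^2$ for large $N$.

Suppose that an algorithm as in the theorem exists. We remove the oracle as in~\cite{ABJK}. Draw the random bits of the algorithm once, and run it on every answer sequence of length $\lceil20ck/\eps^2\rceil$. Stop each run at $20$ times the bound on the expected running time. Accept if some run outputs a partition of cost at most $(1+\eps)\theta$.

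A satisfiable formula is accepted with probability at least $0.9\cdot(1/2-1/10)=0.36$. A far formula is accepted with probability at most $0.1$. A constant number of repetitions distinguishes the two cases in time $2^{42cN/c_2^2}\poly(N)$. For small enough $c$ this contradicts Gap-ETH, which proves Theorem~\ref{thm:lower}.

If one assumes only the randomised ETH, Dinur's PCP theorem~\cite{Din07} gives the same statement with $c$ replaced by $1/\poly\log(k/\eps)$.

\begin{proof}[of Corollary~\ref{cor:time}, part 3]
Take the graph $G$ of Lemma~\ref{lem:reduction} with $k=2$, and put $\sigma_{uv}=2A_{uv}-1$. On the vertex set $V\times\{\pm1\}$, join $(u,a)$ to $(v,-a\sigma_{uv})$ for all $u\ne v$ and both $a$. Write a cut as a $\pm1$ function $(v,a)\mapsto p_v+az_v$, where $p_v,z_v\in\{0,\pm1\}$ and $|p_v|+|z_v|=1$. Its size is
\[
\sum_{u<v}\big(1-p_up_v+\sigma_{uv}z_uz_v\big).
\]
We have $\sum_{u<v}p_up_v\ge-n/2$. The form $\sum_{u<v}\sigma_{uv}z_uz_v$ is multilinear, so its maximum is attained on $\{\pm1\}^V$ and equals $\binom n2-\Delta_2(G)$. The maximum cut is therefore within $n/2$ of $n(n-1)-\Delta_2(G)$. The gap in Lemma~\ref{lem:reduction} is $\Omega(n^{3/2})$. So an estimate with a suitable $\eps=\Theta(1/\sqrt N)$ distinguishes satisfiable formulas from far ones.\qed
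\end{proof}

\section{Lower Bound with a Faulty Oracle (proof of Theorem~\ref{thm:faulty})}
Fix $\eps\le\eps_0$, and use the instances above with $k=\Theta(\eps^2N)$. Only $O(t)$ vertices can ever be with a given anchor in a canonical partition. So the true answer is known to be no for all but $O(bt^2)=O(k/\eps^4)$ pairs.

An oracle with error rate $1/2-\beta$ can be generated as follows. Independently for each pair, it gives the true answer with probability $2\beta$ and the toss of a fair coin otherwise. We can thus produce its answers on \emph{all} pairs with $O(\beta k/\eps^4)$ queries to a perfect oracle, in expectation. For $\beta=c'\eps^2$ with $c'$ small, this is at most $ck/\eps^2$. The proof of Theorem~\ref{thm:lower} rules out such an algorithm on these instances, and Theorem~\ref{thm:faulty} follows.

\section{Conclusion and Open Problems}
An efficient $(1+\eps)$-approximation for correlation clustering can be obtained from $O(1/\eps^2)$ same-cluster queries per optimal cluster, and under Gap-ETH this is best possible. The same quantity $k/\eps^2$ is the optimal exponent for algorithms without queries.

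Three questions remain. For $\MDA[k]$ our bounds differ by a factor $\log k$, and we do not know which is tight. Our algorithms solve a convex program, whereas the running time in~\cite{ABJ} is nearly linear in $n$; it would be good to have that speed with $O(k/\eps^2)$ queries. Finally, Theorem~\ref{thm:faulty} concerns error rates close to $1/2$. It leaves open whether a faulty oracle with a small constant error rate suffices for a polynomial-time approximation scheme when the clusters may be of constant size.

\end{document}
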